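\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\oo}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\ffi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[The Hilbert scheme of ropes on a line]{The Hilbert scheme of
ropes on a line via projection onto the line}
\author{Claude}
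\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagel, Notari and Spreafico proved that the ropes on lines of fixed
degree and sufficiently negative genus are dense in a component of the
Hilbert scheme, and that this component is generically smooth except
for double lines in characteristic two. We give a short proof of their
results that uses no free resolution of a rope. Projection onto the
supporting line grades the normal sheaf, and the graded pieces can be
read off directly. We also show that their range for the genus is sharp.
\end{abstract}
\subjclass[2020]{Primary 14C05; Secondary 14H10}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This note is about the Hilbert scheme near the simplest non-reduced
curves. We work in $\pp^n$, $n \geq 3$, over an algebraically closed
field $K$. A curve is a closed subscheme of pure dimension one without
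embedded points, and its genus is the arithmetic genus. A curve $C$ is
called a rope if $\cI_L^2 \subset \cI_C \subset \cI_L$ for some line
$L$. The ropes of degree two are the double lines.

Double lines in $\pp^3$ and their families are well understood (cf.,
e.g., \cite{Mig}, \cite{Nollet}). The ideals of ropes of any
codimension were determined by Nagel, Notari and Spreafico in
\cite{NNS1}, and their deformations were studied by the same authors in
\cite{NNS2}. Write $\Hilb_{d,g}$ for the Hilbert scheme of subschemes
of $\pp^n$ with Hilbert polynomial $dz+1-g$, and $H_{d,g}$ for the
closure in it of the set of ropes. When we call a component generically
smooth or non-reduced, we refer to the scheme structure of
$\Hilb_{d,g}$ at its generic point. The two main results of \cite{NNS2}
are as follows.

\begin{thm} \label{thm-intro-two}
Let $g \leq -2$. Then $H_{2,g}$ is a component of $\Hilb_{2,g}$, and it
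is the only one that contains a curve. It is non-reduced if
$\chr K = 2$ and $g \leq -3$, and generically smooth in all other cases.
\end{thm}

\begin{thm} \label{thm-intro-ropes}
Let $3 \leq d \leq n-1$, and let $g \leq -3(d-1)$ or $g = -2(d-1)$.
Then $H_{d,g}$ is a generically smooth component of $\Hilb_{d,g}$ of
dimension
$$
D := (n-1)(d+1-g) - (d-1)^2 .
$$
\end{thm}

Our purpose is to give a short proof of both. The precise versions are
Theorems \ref{thm-two} and \ref{thm-ropes}, which contain
\cite[Theorems 6.13 and 6.14]{NNS2}. The additional hypothesis
$g \leq d-n$ made there is needed only for the general rope to be
non-degenerate.

As in \cite{NNS2}, we compare the dimension of the family of ropes with
$h^0(C,\cN_C)$. The difficulty is to compute the latter. The proof in
\cite{NNS2}, the only earlier one that we know, constructs minimal free
resolutions of the ideal of $C$ and of $H^0_*(C,\oo_C)$ and arrives at
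three linear systems over a polynomial ring. For $d=2$ these are solved
by determinantal identities. For $d \geq 3$ they are solved under an
extra condition, which is then verified for specially constructed ropes
by induction on $n$.

None of these steps is used here. A rope on $L$ is given by an exact
sequence of vector bundles
$$
0 \to F \to V \to E \to 0, \qquad V = \oo_L(-1)^{n-1}.
$$
After projecting onto $L$, its ideal becomes the graded ideal
$F \oplus S^2V \oplus S^3V \oplus \cdots$ of $\Sym V$. Hence
$H^0(C,\cN_C)$ is graded, and the computation comes down to one
question: do certain maps $F \to \oo_L$ extend to $V$? If $d \geq 3$,
two line bundle summands of $E$ provide the extension at once. If $d=2$,
one has to divide by the coefficient in $\partial(v^2) = 2v\,\partial v$.
This is the only place where the characteristic matters.

Several ideas are borrowed. The description of ropes by quotients of
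the conormal bundle is standard (cf.\ \cite{BE}, \cite{GGP},
\cite{NNS1}). Grading a tangent space and comparing its negative part
with the derivations is a familiar method for Hilbert schemes of points
(cf.\ \cite{IE}, \cite{Sha}, and the trivial negative tangents of
\cite{Jel}); we apply it relative to $L$. Our parameter space is
modelled on Str{\o}mme's description of Quot schemes on $\pp^1$
\cite{Str}. No result of these papers is assumed. We rely only on
textbook facts, chiefly the splitting of vector bundles on $\pp^1$,
semicontinuity, and the identification of the tangent space of the
Hilbert scheme at $C$ with $H^0(C,\cN_C) = \Hom(\cI_C,\oo_C)$.

Section \ref{sec-ropes} sets up the projection. In Section
\ref{sec-normal} we compute $h^0(C,\cN_C)$. In Section \ref{sec-para}
we parametrize the ropes, deduce the theorems, and show that the range
for $g$ in Theorem \ref{thm-intro-ropes} cannot be enlarged.

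%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ropes on a line as graded algebras} \label{sec-ropes}

In this section we fix notation and describe ropes by bundles on the
supporting line. Throughout, $2 \leq d \leq n-1$, and we put
$$
m := d-1, \qquad k := n-d .
$$
Thus $m+k = n-1$ and $1 \leq m, k \leq n-2$.

Choose coordinates $x_0,\ldots,x_{n-2},t,u$ such that $L$ is the line
$x_0 = \cdots = x_{n-2} = 0$, and write $\oo$ for $\oo_L$. On the open
neighborhood $X := \pp^n \setminus \{t=u=0\}$ of $L$ we have the
projection $\pi = (t:u) : X \to L$. It is an affine morphism,
$\oo_X(1) = \pi^*\oo(1)$, and
$$
\pi_*\oo_X = \Sym V = \oo \oplus V \oplus S^2V \oplus \cdots,
\qquad V := \oo(-1)^{n-1}.
$$
Over $\{t \neq 0\}$, for instance, the functions $x_i/t$ form a basis
of $V$. The ideal of $L$ is the part of positive degree.

\begin{lemma} \label{lem-ropes}
The ropes $C$ of degree $d$ on $L$ correspond bijectively to the
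locally free quotients $E = V/F$ of rank $m$, by means of
$$
\cJ := \pi_*(\cI_C|_X) = F \oplus S^2V \oplus S^3V \oplus \cdots,
\qquad \pi_*\oo_C = \oo \oplus E .
$$
If $C$ has genus $g$, then
$$
E \cong \bigoplus_{i=1}^m \oo(\al_i-1), \qquad
F \cong \bigoplus_{j=1}^k \oo(-\beta_j-1),
$$
where $\al_i, \beta_j \geq 0$ and $\sum \al_i = \sum \beta_j = -g$. The
rope is non-degenerate if and only if all $\beta_j$ are positive.
\end{lemma}

\begin{proof}
The ideals between $\cI_L^2$ and $\cI_L$ correspond to the subsheaves
$F \subset V$. The resulting scheme has no embedded points exactly if
$\oo \oplus V/F$ is torsion free. In this case $E$ and $F$ split into
line bundles, and $\al_i, \beta_j \geq 0$ because $E(1)$ is a quotient
and $F(1)$ a subbundle of a trivial bundle. The degree and genus are
read off from
$$
\chi(\oo_C(z)) = (z+1) + \sum_{i=1}^m (z+\al_i),
$$
and $\deg V = \deg E + \deg F$ gives $\sum \al_i = \sum \beta_j$.
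Finally, the space of linear forms vanishing on $C$ is $H^0(F(1))$.
\end{proof}

\begin{obs} \label{rem-exist}
Every $m$-tuple $(\al_i)$ of non-negative integers comes from some
rope, and so does every $k$-tuple $(\beta_j)$. Indeed, if $s \leq n-2$
and $a_1,\ldots,a_s \geq 0$, the map
$$
\oo^{n-1} \to \bigoplus_{i=1}^s \oo(a_i), \qquad
(y_0,\ldots,y_{n-2}) \mapsto (t^{a_i}y_{i-1} + u^{a_i}y_i)_i
$$
is onto, since a power of $t$ and a power of $u$ occur among its
maximal minors. Now twist this map, or its dual, by $\oo(-1)$.
\end{obs}

\begin{notation}
We order the $\al_i$ so that $\al_1 \leq \cdots \leq \al_m$, and fix a
splitting $E = E_1 \oplus \cdots \oplus E_m$ with
$E_i \cong \oo(\al_i-1)$ and projections $\pr_i$. The letters $x,y$
denote local sections of $V$, with classes $\bar x, \bar y$ in $E$, and
$f$ denotes a local section of $F$. We write $\hom$ for $\dim_K \Hom$.
Symmetric powers are quotients of tensor powers, so in any
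characteristic
$$
S^2V/(F \cdot V) = S^2E \cong
\bigoplus_{i \leq j} \oo(\al_i+\al_j-2).
$$
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Graded pieces of the normal sheaf} \label{sec-normal}

In this section we compute the tangent space of the Hilbert scheme at a
rope $C$ on $L$. Since $C \subset X$ and $\pi$ is affine,
$H^0(C,\cN_C)$ is the space of $\Sym V$-linear maps
$\ffi : \cJ \to \oo \oplus E$. These are the $\oo$-linear maps such that
\begin{equation} \label{eq-linear}
\ffi(xw) = \bar x \, \ffi(w)
\end{equation}
for all $x$ and all homogeneous local sections $w$ of $\cJ$. This
condition passes to the homogeneous components of $\ffi$. The ideal
$\cJ$ is generated in degrees $1$ and $2$, and $\oo \oplus E$ is
concentrated in degrees $0$ and $1$. Therefore
$$
H^0(C,\cN_C) = T_0 \oplus T_{-1} \oplus T_{-2},
$$
where $T_\nu$ consists of the maps of degree $\nu$.

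\begin{lemma} \label{lem-pieces}
For every rope we have:
\begin{itemize}
\item[(a)] $T_0 = \Hom(F,E)$.
\item[(b)] $T_{-1}$ is the space of pairs of $\oo$-linear maps
$p : F \to \oo$ and $q : S^2V \to E$ such that
\begin{equation} \label{eq-pair}
q(xf) = p(f)\,\bar x \qquad \mbox{for all } x \mbox{ and } f.
\end{equation}
The map $\rho : T_{-1} \to \Hom(F,\oo)$, $(p,q) \mapsto p$, has kernel
$\Hom(S^2E,E)$.
\item[(c)] $T_{-2}$ embeds into $\Hom(S^2E,\oo)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\ffi$ has degree $\nu$, both sides of (\ref{eq-linear}) have degree
$\deg w + 1 + \nu$, so they vanish when this number is at least $2$.
For $\nu = 0$ there is thus no condition on the only component
$F \to E$ of $\ffi$. For $\nu = -1$ the components are $p$ and $q$, and
only $w = f$ gives a condition, namely (\ref{eq-pair}). If $p=0$, it
says that $q$ factors through $S^2E$. For $\nu = -2$ the map $\ffi$
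kills $F$. Hence it kills $F \cdot V$ and is determined by its
restriction to $S^2V$.
\end{proof}

It remains to find the image of $\rho$. Every $\lambda : V \to \oo$
defines a derivation of $\Sym V$, and so gives the solution
$(\lambda|_F, q_\lambda)$ of (\ref{eq-pair}), where
$$
q_\lambda(xy) := \lambda(x)\,\bar y + \lambda(y)\,\bar x .
$$
These are the deformations that move the line. The next result is the
key step.

\begin{prop} \label{prop-key}
If $d = 2$ and $\chr K = 2$, then $\rho$ is onto. In all other cases
$\im \rho$ consists of the maps $F \to \oo$ that extend to $V$.
\end{prop}

\begin{proof}
We have just seen that the maps which extend to $V$ lie in $\im \rho$.
We distinguish two cases.

{\it Case 1}: Let $d \geq 3$, and let $(p,q) \in T_{-1}$.

Denote by $V_i \subset V$ the preimage of $E_i$. For each $i$ choose an
index $j \neq i$, which is possible as $m \geq 2$. For a local section
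$x$ of $V_i$ consider the map
$$
V_j \to E_j, \qquad y \mapsto \pr_j q(xy).
$$
It vanishes on $F$, because $q(xf) = p(f)\bar x$ lies in $E_i$. So it
induces an endomorphism of the line bundle $V_j/F = E_j$, that is,
multiplication by a function $\lambda_i(x)$. This defines an
$\oo$-linear map $\lambda_i : V_i \to \oo$, and $\lambda_i|_F = p$
because $q(fy) = p(f)\bar y$. Since $V/F = \bigoplus V_i/F$ and the
$\lambda_i$ agree on $F$, they are the restrictions of one map
$\lambda : V \to \oo$. It extends $p$.

{\it Case 2}: Let $d = 2$.

Locally $V = F \oplus \oo v$. Then $E = \oo \bar v$ and
$S^2V = (F \cdot V) \oplus \oo v^2$. Thus a local solution of
(\ref{eq-pair}) is determined by $p$ and $q(v^2)$, and
$$
q_\lambda(v^2) = 2\lambda(v)\,\bar v .
$$
If $\chr K \neq 2$, it follows that any $(p,q) \in T_{-1}$ is locally
equal to $(\lambda|_F,q_\lambda)$ for a unique $\lambda$. By
uniqueness these local maps $\lambda$ glue to an extension of $p$.

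If $\chr K = 2$, it follows that $q_\lambda$ depends only on
$\lambda|_F$. Given any $p : F \to \oo$, extend it locally to maps
$\lambda$. The maps $q_\lambda$ then glue to a map $q$ with
$(p,q) \in T_{-1}$.
\end{proof}

\begin{corol} \label{cor-normal}
Let $C$ be a rope of degree $d$ and genus $g$ with $\al_1 \geq 2$. Then
$$
h^0(C,\cN_C) = D + \hom(S^2E,E) +
\begin{cases}
-g-2 & \mbox{if } d = 2 \mbox{ and } \chr K = 2,\\
0 & \mbox{otherwise,}
\end{cases}
$$
where $D = (n-1)(d+1-g)-(d-1)^2$. Moreover, $\hom(S^2E,E) = 0$ if and
only if $\al_m \leq 2\al_1-2$.
\end{corol}

\begin{proof}
All summands of $E$ have positive degree, so
$\Hom(S^2E,\oo) = 0$ and $\Hom(E,\oo) = 0$. Hence $T_{-2} = 0$, and the
restriction $\Hom(V,\oo) \to \Hom(F,\oo)$ is injective. By Lemma
\ref{lem-pieces},
$$
h^0(C,\cN_C) = \hom(F,E) + \hom(S^2E,E) + \dim \im \rho .
$$
The first term is
$$
\sum_{i,j} (\al_i+\beta_j+1) = -(n-1)g + mk = D - 2(n-1).
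$$
By Proposition \ref{prop-key}, the last term is
$\hom(V,\oo) = 2(n-1)$, unless $d = 2$ and $\chr K = 2$. In that case it
is $\hom(F,\oo) = \sum_j (\beta_j+2) = 2(n-1) - g - 2$. Finally, the
largest degree of a summand of $(S^2E)^* \otimes E$ is
$\al_m - 2\al_1 + 1$.
\end{proof}

\begin{obs}
That $p$ extends to $V$ is the extra condition of
\cite[Condition 5.7]{NNS2}. By Proposition \ref{prop-key} it holds for
every rope of degree at least three, so the lower bound in
\cite[Proposition 5.8]{NNS2} is always an equality.
\end{obs}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A parameter space for ropes} \label{sec-para}

In this section we put all ropes of given degree and genus into one
irreducible family. Comparing its dimension with Corollary
\ref{cor-normal} then proves the theorems.

\begin{prop} \label{prop-family}
Let $g \leq 0$. The set of ropes in $\Hilb_{d,g}$ is constructible, and
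its closure $H_{d,g}$ is irreducible of dimension $D$.
\end{prop}

\begin{proof}
Fix $L$ and put $e := -g$. Let $U$ be the set of pairs of maps
$$
\psi : \oo(-2)^e \to \oo(-1)^{e+m}, \qquad a : V \to \oo(-1)^{e+m}
$$
such that $\psi$ has rank $e$ at every point of $L$ and $a$ induces a
surjection $V \to E := \coker \psi$. It is open in an affine space of
dimension $(2e+n-1)(e+m)$. By Lemma \ref{lem-ropes} each pair defines a
rope $C_{\psi,a}$ of degree $d$ and genus $g$. These ropes form a flat
family, because the cokernels form a vector bundle on $L \times U$.

Every rope on $L$ of degree $d$ and genus $g$ occurs. Indeed,
$h^0(E(1)) = e+m$, and the evaluation map
$H^0(E(1)) \otimes \oo(-1) \to E$ is onto with kernel isomorphic to
$\oo(-2)^e$, as one sees on each summand $E_i$. The map $V \to E$ is
given by $n-1$ sections of $E(1)$, so it lifts uniquely.

Conversely, for any pair in $U$ the map $K^{e+m} \to H^0(E(1))$ is
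bijective, since $\oo(-1)$ has no cohomology. So the pairs defining a
given rope differ only by a choice of bases, that is, they form one
orbit of $G := \GL_e \times \GL_{e+m}$. The action is free. In fact, an
element fixing $(\psi,a)$ acts trivially on the quotient $E$ of $V$,
hence on $H^0(E(1)) = K^{e+m}$, and hence on the subbundle
$\oo(-2)^e$.

Now consider the morphism
$$
\GL_{n+1} \times U \to \Hilb_{d,g}, \qquad
(\gamma,\psi,a) \mapsto \gamma(C_{\psi,a}).
$$
Its source is irreducible, and its image is the set of all ropes. The
fiber over a rope on a line $L'$ projects onto
$\{\gamma \mid \gamma(L) = L'\}$, which has codimension $2(n-1)$ in
$\GL_{n+1}$, and the fibers of this projection are $G$-orbits. Therefore
\begin{align*}
\dim H_{d,g} &= 2(n-1) + (2e+n-1)(e+m) - e^2 - (e+m)^2 \\
&= (n-1)(e+m+2) - m^2 = D. \qedhere
\end{align*}
\end{proof}

Recall that a curve is called unobstructed if it is a smooth point of
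the Hilbert scheme. We begin with degree two.

\begin{thm} \label{thm-two}
Let $n \geq 3$ and $g \leq -2$. Then we have:
\begin{itemize}
\item[(a)] Every curve in $\Hilb_{2,g}$ is a double line. The set
$H_{2,g}$ is a component of dimension $(n-1)(3-g)-1$, and no other
component contains a curve.
\item[(b)] If $\chr K \neq 2$ or $g = -2$, then every double line of
genus $g$ is unobstructed and $H_{2,g}$ is generically smooth.
\item[(c)] If $\chr K = 2$ and $g \leq -3$, then every double line of
genus $g$ is obstructed and $H_{2,g}$ is non-reduced.
\end{itemize}
\end{thm}

\begin{proof}
Let $C$ be a curve in $\Hilb_{2,g}$. A reduced curve of degree two has
at most two connected components, whereas
$h^0(\oo_C) \geq 1-g \geq 3$. So $C$ is not reduced. Having no embedded
points, it must be supported on a line $L$, with length two at the
generic point. Then $\cI_L^2 \oo_C$ vanishes at the generic point,
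hence everywhere, and $C$ is a rope.

The curves form an open subset of $\Hilb_{2,g}$. This follows from
semicontinuity, since a projective scheme $Y$ of dimension one is a
curve if and only if $H^0(\oo_Y(-j)) = 0$ for some $j$. (An embedded or
isolated point gives sections in every degree. For the converse see
\cite[III.7.6]{Har}.) By Proposition \ref{prop-family} this open subset
is irreducible of dimension $D = (n-1)(3-g)-1$, which proves (a).

In particular, $\Hilb_{2,g}$ has dimension $D$ at $C$. Here $m = 1$ and
$\al_1 = -g \geq 2$, so $\al_m \leq 2\al_1-2$. By Corollary
\ref{cor-normal} the tangent space at $C$ has dimension $D$ if
$\chr K \neq 2$, and $D-g-2$ if $\chr K = 2$. This proves (b), and it
shows that in case (c) no curve is a smooth point. As $K$ is
algebraically closed, a generically reduced component has a dense set
of smooth points. Claim (c) follows.
\end{proof}

Next we turn to higher degree.

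\begin{thm} \label{thm-ropes}
Let $3 \leq d \leq n-1$, and let $g \leq -3(d-1)$ or $g = -2(d-1)$.
Then, in every characteristic, $H_{d,g}$ is a generically smooth
component of $\Hilb_{d,g}$ of dimension $(n-1)(d+1-g)-(d-1)^2$. Its
general element is a rope, which is non-degenerate if $g \leq d-n$.
\end{thm}

\begin{proof}
By Remark \ref{rem-exist} there is a rope $C$ of degree $d$ and genus
$g$ with $\al_m - \al_1 \leq 1$. If $-g = 2m$, then all $\al_i$ equal
$2$. If $-g \geq 3m$, then $\al_1 \geq 3$. In both cases
$\al_1 \geq 2$ and $\al_m \leq 2\al_1-2$, so Corollary \ref{cor-normal}
gives $h^0(C,\cN_C) = D$. But $C$ lies on $H_{d,g}$, which is
irreducible of dimension $D$. Hence $\Hilb_{d,g}$ is smooth at $C$, and
$H_{d,g}$ is the component through $C$.

The ropes form a dense constructible subset of $H_{d,g}$, so they
contain a dense open subset. If $g \leq d-n$, then $-g$ is a sum of $k$
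positive integers $\beta_j$. By Remark \ref{rem-exist} and Lemma
\ref{lem-ropes}, some rope $C'$ in $H_{d,g}$ then has
$H^0(\cI_{C'}(1)) = 0$. This is an open condition.
\end{proof}

The proof of the main results is now complete. We close with two
complements. The first comes from viewing a map $S^2E \to E$ as a
multiplication.

\begin{prop} \label{prop-sharp}
Let $3 \leq d \leq n-1$ and $g \leq 0$. Then $H_{d,g}$ is a component of
$\Hilb_{d,g}$ only if $g \leq -3(d-1)$ or $g = -2(d-1)$. For these
values of $g$, a rope is unobstructed if and only if
$\al_m \leq 2\al_1-2$.
\end{prop}

\begin{proof}
The inequality $\al_m \leq 2\al_1-2$ forces $\al_1 \geq 3$ or
$\al_1 = \cdots = \al_m = 2$. So a rope satisfying it has its genus in
the stated range, and it is unobstructed by the previous proof. Thus it
suffices to show that a rope $C$ with $\al_m \geq 2\al_1-1$ lies on a
component different from $H_{d,g}$.

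For such a rope there is a non-zero map
$\mu : S^2E \to S^2E_1 \to E_m \subset E$, where the first arrow is
$S^2\pr_1$. For $s \in \mathbb{A}^1$ let $s\mu$ define the product of
two sections of $E$. Since $m \neq 1$, all triple products vanish. So
$\oo \oplus E$ becomes a commutative and associative $\oo$-algebra, and
$V \to E$ makes it a quotient of $\Sym V$. We obtain a flat family of
curves $C_s$ supported on $L$, with $C_0 = C$ and
$\cI_L^2 \not\subset \cI_{C_s}$ for $s \neq 0$. The subschemes whose
ideal contains the square of the ideal of some line form a closed
subset of $\Hilb_{d,g}$, because the Grassmannian is proper. Hence
$C_s \notin H_{d,g}$ for $s \neq 0$.
\end{proof}

\begin{obs}
The double lines not covered by Theorem \ref{thm-two} have genus $0$ or
$-1$, and they are unobstructed in every characteristic. Indeed, the
ideal of a double line is locally $(F,v^2)$, so $C$ is a local complete
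intersection. Moreover,
$\cI_C \otimes \oo_L = \cJ/V\cJ = F \oplus E^{2}$ (cf.\ \cite{Nollet}
for $n=3$). Thus $\cN_C$ is an extension of $F^* \oplus E^{-2}$ by
$(F^* \oplus E^{-2}) \otimes E$. If $E$ is $\oo(-1)$ or $\oo$, all
summands have non-negative degree, so $H^1(C,\cN_C) = 0$. A local
complete intersection with this property is unobstructed (cf.\
\cite{Ser}).
\end{obs}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
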